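\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\mu}
\newcommand{\CLs}{\mathcal L^*_\mu}
\newcommand{\Mm}{\mathfrak M_\mu}
\newcommand{\Xm}{\mathbb X_\mu}
\newcommand{\GG}{\mathbb G}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\noindent\textit{Proof.}\ }
\newcommand{\qeda}{\hfill$\square$\medskip}

\title{\bf A pointwise characterization of good measures for\\ semilinear elliptic equations with Leray-Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the signed measures $\nu$ for which the problem $-\Delta u+\frac{\mu}{|x|^2}u+g(u)=\nu$ in $\Omega$, $u=0$ on $\partial\Omega$, has a weak solution. Here $N\geq2$, $0\in\Omega\subset\R^N$, $\mu\geq-\frac{(N-2)^2}{4}$, and $g$ is any continuous nondecreasing function vanishing at $0$. No growth, convexity or $\Delta_2$ assumption is made. The criterion is the convergence of a one-dimensional integral at $|\nu|$-almost every point, and it yields an explicit formula for the reduced measure. For $\mu=0$ and exponential nonlinearities this answers two questions of Brezis, Marcus and Ponce.
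\end{abstract}

\tableofcontents

\section{Introduction}

Throughout this paper $\Omega$ is a smooth bounded domain of $\R^N$, $N\geq 2$, with $0\in\Omega$, and $g:\R\to\R$ is continuous and nondecreasing with $g(0)=0$. For
$$\CL=-\Delta+\frac{\mu}{|x|^2},\qquad \mu\geq\mu_0:=-\frac{(N-2)^2}{4},$$
we ask for which measures $\nu$ one can solve
\begin{equation}\label{P}
\left\{\begin{aligned}\CL u+g(u)&=\nu&&\text{in }\Omega,\\ u&=0&&\text{on }\partial\Omega.\end{aligned}\right.
\end{equation}
These measures are called \emph{good}. We put $g^\pm(t)=|g(\pm t)|$ for $t\geq0$.

Consider first $\mu=0$. For $N\geq3$, B\'enilan and Brezis \cite{BB} showed that every bounded measure is good if
\begin{equation}\label{sub}
\int_1^\infty\big(g^+(t)+g^-(t)\big)\,t^{-1-p}\,dt<\infty
\end{equation}
with $p=\frac N{N-2}$. Good measures were characterized by Baras and Pierre \cite{BP} when $g$ is a power, and by V\'azquez \cite{Va} when $N=2$ and $g$ has exponential growth. For general $g$ vanishing on $(-\infty,0]$, Brezis, Marcus and Ponce \cite{BMP} proved that there is a largest good measure $\nu^*\leq\nu$, the \emph{reduced measure}. They asked for an explicit formula for $\nu^*$ when $g(t)=e^{t^2}-1$, $N=2$, and when $g(t)=e^t-1$, $N\geq3$ (Open problems 3 and 4 in the arXiv version). In the second case $\nu$ is good if $\nu\leq4\pi\mathcal H^{N-2}$ \cite{BLOP}, but the converse is false \cite{Po}; a necessary condition involving an Orlicz capacity is given in \cite{Ve}. For a large class of operators, Klimsiak \cite{K1,K2} described good measures by means of those whose Green potential $v$ makes $g(v)$ integrable, and studied the metric projection onto the set of good measures. As far as we know, the two questions have remained open.

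When $\mu\neq0$ the origin plays a special role. Put $\Omega^*=\Omega\setminus\{0\}$, $\rho(x)=\dist(x,\partial\Omega)$, $D=\operatorname{diam}\Omega$, $R=10D$ and $\tau_\pm=-\frac{N-2}2\pm\sqrt{\mu-\mu_0}$. The radial solutions of $\CL u=0$ are spanned by
$$\Gamma(x)=|x|^{\tau_+}\qquad\text{and}\qquad
\Phi(x)=\begin{cases}|x|^{\tau_-}&\text{if }\mu>\mu_0,\\ |x|^{\tau_-}\ln(R/|x|)&\text{if }\mu=\mu_0.\end{cases}$$
Let $c_\mu=2\sqrt{\mu-\mu_0}\,|S^{N-1}|$ if $\mu>\mu_0$ and $c_{\mu_0}=|S^{N-1}|$, and set
$$d\gamma=\Gamma\,dx,\qquad \CLs\xi=\Gamma^{-1}\CL(\Gamma\xi)=-\Delta\xi-2\tau_+|x|^{-2}\,x\cdot\nabla\xi\quad\text{in }\mathcal D'(\Omega^*),$$
$$\Xm=\big\{\xi\in C_0(\overline\Omega)\cap C^1(\overline\Omega\setminus\{0\}):\ |x|\CLs\xi\in L^\infty(\Omega)\big\}.$$
Our data are the sums $\nu=\sigma+k\delta_0$, where $k\in\R$ and $\sigma$ is a signed Radon measure in $\Omega^*$ with $\int\rho\Gamma\,d|\sigma|<\infty$. They form a space $\Mm$ containing $L^1(\Omega,\rho\,d\gamma)$. We write $\nu_\pm=\sigma_\pm+k_\pm\delta_0$ and $\langle\nu,\xi\rangle=\int_{\Omega^*}\xi\Gamma\,d\sigma+k\xi(0)$. The following notion is due to Chen, Quaas and Zhou \cite{CQZ} and to Chen and V\'eron \cite{CV}.

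\begin{definition}
A weak solution of \eqref{P} is a function $u\in Y:=L^1(\Omega,|x|^{-1}d\gamma)$ such that $g(u)\in L^1(\Omega,\rho\,d\gamma)$ and
$$\int_\Omega\big(u\,\CLs\xi+g(u)\xi\big)\,d\gamma=\langle\nu,\xi\rangle\qquad\text{for all }\xi\in\Xm.$$
\end{definition}

Let $(N,\mu)\neq(2,0)$, and let $p^*_\mu=1-2/\tau_-$ be the critical exponent of Guerch and V\'eron \cite{GV}. Chen and V\'eron \cite[Theorems B and C]{CV} proved that $\nu\geq0$ is good if $\int\Gamma d\sigma<\infty$ and $g$ satisfies both a weak $\Delta_2$-condition and \eqref{sub} with $p=\min\{p^*_\mu,\frac N{N-2}\}$. They also treated supercritical powers by means of Bessel capacities. Gkikas and Nguyen \cite{GN} allow signed measures, boundary data and potentials singular on a submanifold. In our setting they obtain existence if $\mu>\mu_0$ and \eqref{sub} holds with $p=\min\{p^*_\mu,\frac{N+1}{N-1}\}$, or if $g^\pm(v_\pm)\in L^1(\Omega,\rho\,d\gamma)$, where $v_\pm$ solve the linear problems with data $\nu_\pm$. A fractional analogue of \cite[Theorems B and C]{CV} without the $\Delta_2$-condition is proved in \cite{CGN}. For general $g$ these conditions are only sufficient.

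We give a necessary and sufficient condition which is valid for every $g$. If $\lambda$ is a nonnegative Radon measure in $\Omega^*$, $x\in\Omega^*$ and $0<r<d(x):=\frac12\dist(x,\partial\Omega^*)$, we set
$$M_\lambda(x,r)=1+\frac1{|S^{N-1}|}\int_r^{d(x)}\frac{\lambda(B_t(x))}{t^{N-1}}\,dt$$
and
\begin{equation}\label{Theta}
\Theta^\pm_\lambda(x)=\sup\left\{\theta\geq0:\ \int_0^{d(x)}\frac{g^\pm\big(\theta M_\lambda(x,r)\big)}{M_\lambda(x,r)}\,r\,dr<\infty\right\}\in[0,\infty].
\end{equation}
These are Borel functions of $x$, and they do not depend on $\mu$. To the origin we attach the numbers
$$\kappa^\pm=\sup\Big\{k\geq0:\ \int_\Omega g^\pm(k\Phi/c_\mu)\,d\gamma<\infty\Big\}.$$
They are computed by the substitution $t=k\Phi(r)/c_\mu$. If $(N,\mu)\neq(2,0)$, then $\kappa^\pm=\infty$ or $\kappa^\pm=0$ according as
\begin{equation}\label{kappa}
\int_1^\infty\frac{g^\pm(t)}{t^{1+p^*_\mu}}\,dt\quad(\mu>\mu_0),\qquad\text{resp.}\qquad
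\int_1^\infty\frac{g^\pm(t)\,(\ln t)^{p^*_\mu}}{t^{1+p^*_\mu}}\,dt\quad(\mu=\mu_0),
\end{equation}
converges or diverges. If $(N,\mu)=(2,0)$, then $\kappa^\pm=4\pi/\inf\{b>0:\int_1^\infty g^\pm(t)e^{-bt}dt<\infty\}$.

\medskip
\noindent{\bf Theorem A.} {\it Let $N\geq2$ and $\mu\geq\mu_0$. Problem \eqref{P} with $\nu=\sigma+k\delta_0\in\Mm$ has a weak solution if and only if
\begin{equation}\label{crit}
\Theta^+_{\sigma_+}\geq1\ \ \sigma_+\text{-a.e.},\qquad \Theta^-_{\sigma_-}\geq1\ \ \sigma_-\text{-a.e.},\qquad -\kappa^-\leq k\leq\kappa^+.
\end{equation}
The solution is then unique.}
\medskip

The same quantities tell how much of $\nu$ survives when there is no solution.

\medskip
\noindent{\bf Theorem B.} {\it For every $\nu=\sigma+k\delta_0\in\Mm$ the measure
$$\nu^*=\min\{1,\Theta^+_{\sigma_+}\}\,\sigma_+-\min\{1,\Theta^-_{\sigma_-}\}\,\sigma_-+\max\big\{-\kappa^-,\min\{k,\kappa^+\}\big\}\,\delta_0$$
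is good, and $|\nu-\nu^*|\leq|\nu-\nu'|$ for every good measure $\nu'$. In particular, if $\nu\geq0$ or $g$ is bounded below, $\nu^*$ is the largest good measure below $\nu$.

Moreover, let $g_n$ be bounded, continuous and nondecreasing, with $|g_n|\leq|g|$ and $g_n\to g$ locally uniformly. Then the solutions of \eqref{P} with $g_n$ in place of $g$ converge in $Y$ to the solution of \eqref{P} with datum $\nu^*$.}
\medskip

In the subcritical range we obtain the sharp form of \cite[Theorems B and C]{CV}, for signed data and with no $\Delta_2$-condition. We agree that $\frac N{N-2}=\infty$ if $N=2$.

\medskip
\noindent{\bf Corollary C.} {\it Let $(N,\mu)\neq(2,0)$. Every $\nu\in\Mm$ is good if and only if \eqref{sub} holds with $p=\min\{p^*_\mu,\frac N{N-2}\}$.}
\medskip

For $g(t)=|t|^{p-1}t$ the conditions on $\sigma_\pm$ read $\int_0^{d(x)}M_{\sigma_\pm}(x,r)^{p-1}r\,dr<\infty$ for $\sigma_\pm$-a.e. $x$. This integral is a variant of the potential of Hedberg and Wolff \cite{HW}, and we recover in pointwise form the capacity condition of \cite{BP} and \cite[Theorem E]{CV}. For exponential nonlinearities the result is the following, where $\omega_j$ is the volume of the unit ball of $\R^j$ and $\omega_0=1$.

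\medskip
\noindent{\bf Corollary D.} {\it Let $g$ be bounded below, with $g(t)=e^{t^\alpha}-1$ for $t\geq0$, where $\alpha>0$. Then
$$\nu^*=\min\Big\{1,\frac{2^{1/\alpha}}{\Lambda}\Big\}\,\sigma_+-\sigma_-+\min\{k,\kappa^+\}\,\delta_0,\qquad
\Lambda(x)=\limsup_{r\to0}\frac{M_{\sigma_+}(x,r)}{|\ln r|^{1/\alpha}},$$
and $\kappa^+=0$ if $(N,\mu)\neq(2,0)$. In particular, when $g(t)=e^t-1$, the measure $\nu$ is good if and only if $k\leq0$ (or $k\leq4\pi$ if $(N,\mu)=(2,0)$) and
\begin{equation}\label{4pi}
\limsup_{r\to0}\frac1{|\ln r|}\int_r^{d(x)}\frac{\sigma_+(B_t(x))}{\omega_{N-2}\,t^{N-2}}\,\frac{dt}t\leq4\pi\qquad\text{for $\sigma_+$-a.e. }x.
\end{equation}}

With $\mu=0$ and $\alpha=2$ or $\alpha=1$, this answers the two questions of \cite{BMP}. The hypothesis of \cite{BLOP} forces the upper $(N-2)$-density of $\sigma_+$ to be at most $4\pi$, $\sigma_+$-a.e.; by \eqref{4pi} only a logarithmic average of the density ratios matters. Note also that if $\mu<0$ and $\nu\geq0$ is nonzero, the solution $v$ of the linear problem is at least $c|x|^{\tau_+}$ near $0$. Then $e^v$ is not integrable, so the sufficient conditions of \cite{GN} cover no such measure.

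The necessity of \eqref{crit} comes from writing the absorption as a linear potential, an idea familiar from boundary trace theory (see e.g.\ \cite{AM}). For sufficiency we follow the scheme of \cite{Va,BLOP}: we multiply the measure by $\theta<1$, discard a small part of it, and show that $g$ of the Newtonian potential of the rest is integrable. Without a $\Delta_2$-condition no fixed constant may be lost inside $g$. The main new tool is therefore a level set estimate, Lemma \ref{weak}, in which the loss is a factor arbitrarily close to $1$.

Section 2 contains the linear theory and the case of bounded $g$. Theorem A is proved in Section 3. Theorem B and the two corollaries are proved in Section 4.

\section{Bounded absorption}

The results of this section are essentially known \cite{BMP,CQZ,CV,GN}. We prove them in the form we need.

\subsection{The linear equation}

Let $E(r)=\frac{r^{2-N}}{(N-2)|S^{N-1}|}$ if $N\geq3$ and $E(r)=\frac1{2\pi}\ln\frac Rr$ if $N=2$. Since $\Gamma$ is a positive solution, $\CL$ satisfies the maximum principle in $\Omega^\epsilon=\Omega\setminus\overline B_\epsilon$; let $G_\epsilon$ be its Green function there. We have $\CLs(R-|x|)=(N-1+2\tau_+)|x|^{-1}>0$, so $\CL$ has a positive strict supersolution in $\Omega^*$. Hence $G_\epsilon$ increases, as $\epsilon\downarrow0$, to the minimal Green function $G$ of $\Omega^*$. We write $G\lambda=\int G(\cdot,y)\,d\lambda(y)$ and use two classical facts about operators with smooth coefficients \cite{He,Pi}.
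\begin{itemize}
\item[(G1)] $G$ is positive, symmetric and continuous off the diagonal, and $G(x,y)/E(|x-y|)\to1$ as $|x-y|\to0$, uniformly on compact subsets of $\Omega^*$.
\item[(G2)] Let $\lambda\geq0$. If $G\lambda\in L^1_{loc}(\Omega^*)$, then $\CL G\lambda=\lambda$ in $\mathcal D'(\Omega^*)$. If $0\leq v\in L^1_{loc}(\Omega^*)$ and $\CL v\geq\lambda$ in $\mathcal D'(\Omega^*)$, then $v\geq G\lambda$ a.e.
\end{itemize}
We add three observations concerning the origin.

(a) The maximum principle holds in $\Omega^*$, and in $B_r\setminus\{0\}$, for subsolutions whose positive part is $o(\Phi)$ at $0$. This follows by comparison with $\epsilon\Phi$.

(b) Let $v\in C(\overline\Omega\setminus\{0\})$ vanish on $\partial\Omega$, with $|v|\leq C\Gamma$ and $\CL v=\lambda$, where $\lambda$ is a function bounded away from the origin or a uniform measure on a sphere. Then $|v-G_\epsilon\lambda|\leq C\frac{\Gamma(\epsilon)}{\Phi(\epsilon)}\Phi$ in $\Omega^\epsilon$. Hence $v=G\lambda$, provided $\lambda\geq0$ or $G|\lambda|<\infty$.

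(c) A bounded solution of $\CLs\xi=0$ in $B_r\setminus\{0\}$ has a limit at $0$. Indeed, let $l=\liminf_{x\to0}\xi$. The scale invariant Harnack inequality for $\xi-l+\epsilon$ gives $\xi\leq l+C\epsilon$ on a sequence of spheres shrinking to $0$, and the maximum principle gives the same bound between these spheres.

For smooth $\psi\geq0$ on $\partial\Omega$, let $H[\psi]$ be the solution of $\CL H=0$ in $\Omega^*$ with $H=\psi$ on $\partial\Omega$ and $0\leq H\leq C\Gamma$. It is the limit of the solutions in $\Omega^\epsilon$ vanishing on $\partial B_\epsilon$. Define
$$K=\frac{\Phi-H[\Phi]}{c_\mu},\qquad \eta=\frac{R-|x|-\Gamma^{-1}H[(R-|x|)\Gamma]}{N-1+2\tau_+}.$$
By (a), $0\leq K\leq\Phi/c_\mu$; also $K\leq C\rho\Phi$ and $K\in Y$. By (b) and (c), $\eta\in\Xm$, $\CLs\eta=|x|^{-1}$ and $\Gamma\eta=G(\Gamma/|x|)$. By (a) and Hopf's lemma, $C^{-1}\rho\leq\eta\leq C\rho$. We give $\Mm$ the norm $\|\nu\|=\langle|\nu|,\eta\rangle$.

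\begin{lemma}\label{lin}
If $g=0$ and $\nu=\sigma+k\delta_0\in\Mm$, the unique weak solution of \eqref{P} is $\GG[\nu]:=G\sigma+kK$, and $\|\GG[|\nu|]\|_Y=\|\nu\|$. If $s_r$ is the uniform probability measure on $\partial B_r$, then
\begin{equation}\label{mean}
\int\big|\GG[\nu]-k\Phi/c_\mu\big|\,ds_r=o(\Phi(r))\qquad\text{as }r\to0.
\end{equation}
If $\{\nu_n\}$ is bounded in $\Mm$, a subsequence of $\{\GG[\nu_n]\}$ converges a.e.
\end{lemma}

\Proof By (b), every $\xi\in\Xm$ satisfies
\begin{equation}\label{rep}
\Gamma\xi=G(\Gamma\CLs\xi).
\end{equation}
Fubini's theorem, applied first with $\xi=\eta$, shows that $G|\sigma|\in Y$ and that $G\sigma$ is a weak solution with datum $\sigma$.

Since $\Phi\Gamma'-\Gamma\Phi'=c_\mu r^{1-N}/|S^{N-1}|$, (b) also gives, for small $r$,
$$c_\mu\,Gs_r=\min\{\Phi(r)\Gamma,\ \Gamma(r)\Phi\}-\Gamma(r)H[\Phi].$$
Thus $0\leq Gs_r\leq\min\{\Gamma(r)K,\Phi(r)\Gamma/c_\mu\}$, and $Gs_r=\Gamma(r)K$ outside $B_r$. Integrating \eqref{rep} against $s_r/\Gamma(r)$ and letting $r\to0$, we get $\xi(0)=\int K\CLs\xi\,d\gamma$. Hence $\GG[\nu]$ is a weak solution, and the choice $\xi=\eta$ gives the norm identity. Next, $Gs_r/\Phi(r)$ tends to $0$ pointwise and is bounded by $C\min\{K,\Gamma\}\leq C\rho\Gamma$. Therefore $\int G|\sigma|\,ds_r=\int Gs_r\,d|\sigma|=o(\Phi(r))$, which implies \eqref{mean}.

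If $\varphi\in C_c^\infty(\Omega^*)$, then $\xi=\Gamma^{-1}G\varphi$ satisfies $|\xi|\leq C\eta$, so $\xi\in\Xm$ by (c). These test functions give uniqueness. Finally, if $\{\nu_n\}$ is bounded, then $\GG[\nu_n]$ and $\Delta\GG[\nu_n]$ are bounded as measures on compact subsets of $\Omega^*$. Hence $\{\GG[\nu_n]\}$ is relatively compact in $L^1_{loc}(\Omega^*)$.\qeda

Thus $u$ is a weak solution of \eqref{P} exactly when $g(u)\in L^1(\Omega,\rho\,d\gamma)$ and $u=\GG[\nu-g(u)]$. In that case $\CL u+g(u)=\sigma$ in $\mathcal D'(\Omega^*)$.

\subsection{Kato's inequality}

\begin{lemma}\label{kato}
Let $u,u'$ be weak solutions with data $\nu,\nu'$. Then
\begin{gather}
\|u-u'\|_Y+\|g(u)-g(u')\|\leq\|\nu-\nu'\|,\label{contr}\\
-\GG[\nu_-]\leq u\leq\GG[\nu_+],\qquad \GG[|g(u)|]\leq\GG[|\nu|].\label{bounds}
\end{gather}
Consequently weak solutions are unique and the set of good measures is closed in $\Mm$. If $g$ is bounded, every $\nu\in\Mm$ is good.
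\end{lemma}

\Proof Put $w=u-u'$, $f=g(u)-g(u')$ and $\lambda=\nu-\nu'$. In $\Omega^*$ we have $-\Delta w=\lambda-h$, where $h=f+\mu|x|^{-2}w$ vanishes on $\{w=0\}$. Denoting mollifications by an index $j$, Kato's inequality gives $-\Delta(w_j)_+\leq(\lambda_+)_j-\chi_{\{w_j>0\}}h_j$. The last term tends to $\chi_{\{w>0\}}h$ in $L^1_{loc}$, so $\CL w_++f_+\leq\lambda_+$ in $\mathcal D'(\Omega^*)$. The function $v=\GG[\lambda_++f_-]-w_+$ is nonnegative and $\CL v\geq|f|$. By (G2), $v\geq G|f|$, that is,
$$w_++\GG[f_+]\leq\GG[\lambda_+].$$
The same holds for the negative parts. Taking norms in $Y$ gives \eqref{contr}, and taking $u'=0$ gives \eqref{bounds}.

If good measures $\nu_n$ converge in $\Mm$, then by \eqref{contr} the solutions $u_n$ converge in $Y$ and $g(u_n)$ converges in $L^1(\Omega,\rho\,d\gamma)$. So the limit is good. If $g$ is bounded, the map $v\mapsto\GG[\nu-g(v)]$ is continuous on $Y$. Its range is dominated by $\GG[|\nu|+\sup|g|]$, hence is relatively compact by Lemma \ref{lin}. Schauder's theorem gives a fixed point.\qeda

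Let $\phi$ be smooth, concave and nondecreasing, with $\phi(t)=t$ on $[0,1]$ and $\phi$ constant on $[2,\infty)$. For small $\delta$ the function $\xi_\delta=\delta\phi(\eta/\delta)$ is constant near $0$, belongs to $\Xm$ and satisfies $\CLs\xi_\delta\geq0$. By \eqref{bounds},
\begin{equation}\label{tight}
\int_{\{\eta<\delta\}}|g(u)|\eta\,d\gamma\leq\int_\Omega|g(u)|\xi_\delta\,d\gamma\leq\langle|\nu|,\xi_\delta\rangle .
\end{equation}
The right-hand side does not depend on $g$ and tends to $0$ with $\delta$. Dividing the second inequality by $\delta$ and letting $\delta\to0$, we also get $\int|g(u)|\,d\gamma\leq\int\Gamma\,d|\sigma|+|k|$. In particular, for $\mu=0$ and bounded $\nu$, our solutions are those of \cite{BMP}.

\section{Good measures}

Replacing $u$, $\nu$, $g(t)$ by $-u$, $-\nu$, $-g(-t)$ exchanges the two signs. In Sections 3.1 and 3.2 we therefore write $\Theta_\lambda=\Theta^+_\lambda$. We say that a nonnegative Radon measure $\lambda$ in $\Omega^*$ \emph{satisfies} (W) if $\Theta_\lambda\geq1$ $\lambda$-a.e.

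For a finite measure $\lambda\geq0$ we put $\lambda_F=\chi_F\lambda$ and
$$U^\lambda(x,r)=\int E\big(\max\{|x-y|,r\}\big)\,d\lambda(y),\qquad U^\lambda(x)=U^\lambda(x,0).$$
By Newton's theorem, $U^\lambda(x,r)$ is the mean of $U^\lambda$ on $\partial B_r(x)$. Let $\lambda$ be carried by $\Omega$ and let $x\in\Omega$. Since $|S^{N-1}|r^{N-2}E(r)\geq1/N$ on $(0,D]$,
\begin{equation}\label{der}
-\partial_rU^\lambda(x,r)=\frac{\lambda(B_r(x))}{|S^{N-1}|r^{N-1}}\leq\frac Nr\,U^\lambda(x,r)\qquad\text{for a.e. }r\in(0,D).
\end{equation}

\subsection{Measures in $\Omega^*$}

For a positive nonincreasing function $m$ defined for small $r>0$, let $\vartheta[m]$ be the supremum of the $\theta\geq0$ such that $r\,g(\theta m(r))/m(r)$ is integrable near $0$. If $m$ is bounded, then $\vartheta[m]=\infty$. If $\tilde m/m\to a\in(0,\infty)$ as $r\to0$, then $\vartheta[\tilde m]=\vartheta[m]/a$, because $g$ is monotone. By \eqref{der}, $M_\lambda(x,r)-U^\lambda(x,r)$ does not depend on $r$. Hence
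$$\Theta_\lambda(x)=\vartheta[U^\lambda(x,\cdot)]\qquad\text{if $\lambda$ is finite and nonzero.}$$

\begin{lemma}\label{diff}
Let $\lambda$ be a nonnegative Radon measure in $\Omega^*$.

(i) If $0\leq\varphi\leq1$ is a Borel function, $\varphi\lambda$ satisfies {\rm(W)} if and only if $\varphi\leq\Theta_\lambda$ $\lambda$-a.e.

(ii) $\lambda$ satisfies {\rm(W)} if and only if its singular part with respect to Lebesgue measure does.
\end{lemma}

\Proof By Besicovitch's differentiation theorem, $(\varphi\lambda)(B_t(x))/\lambda(B_t(x))\to\varphi(x)$ as $t\to0$, for $\lambda$-a.e. $x$. At such a point with $\varphi(x)>0$, either $M_{\varphi\lambda}(x,\cdot)$ and $M_\lambda(x,\cdot)$ are both bounded, or their quotient tends to $\varphi(x)$. In both cases $\Theta_{\varphi\lambda}(x)=\Theta_\lambda(x)/\varphi(x)$, which gives (i). For Lebesgue-a.e. $x$ we have $\lambda(B_t(x))=O(t^N)$, so $\Theta_\lambda(x)=\infty$. Together with (i) this gives (ii).\qeda

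\begin{proposition}\label{nec}
If $\sigma+k\delta_0$ is good, then $\sigma_+$ satisfies {\rm(W)}.
\end{proposition}

\Proof Let $u$ be the solution and $B$ an open ball with $\overline B\subset\Omega^*$. Let $\lambda$ be the restriction to $B$ of the singular part of $\sigma_+$. By Lemma \ref{diff} it suffices to show that $\lambda$ satisfies (W), and we may assume $\lambda\neq0$.

Let $\beta$ be the total variation in $B$ of the measure $-\Delta u-\lambda=\sigma-\lambda-g(u)-\mu|x|^{-2}u$. It is finite and singular with respect to $\lambda$. By Weyl's lemma there is a harmonic function $h$ in $B$ such that
$$u\geq U^\lambda-U^\beta+h\qquad\text{a.e. in }B.$$
Put $V=\chi_B\,g(u)_+/U^\lambda$. By Fubini's theorem,
$$\int U^V d\lambda=\int VU^\lambda\,dx=\int_Bg(u)_+\,dx<\infty.$$
Hence $\lambda$-a.e. $x\in B$ satisfies $U^V(x)<\infty$ and, by Besicovitch's theorem, $\beta(B_t(x))=o(\lambda(B_t(x)))$. Fix such a point and let $m(r)=U^\lambda(x,r)$. If $m$ is bounded, then $\Theta_\lambda(x)=\infty$. Otherwise \eqref{der} gives $U^\beta(x,r)=o(m(r))$.

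Let $0<\theta<\theta_1<1$, and choose $\delta\in(0,1)$ such that $E((1+\delta)s)\geq\theta_1E(s)$ for $0<s\leq D$. If $|z-x|=\delta r$, then $|z-y|\leq(1+\delta)\max\{|x-y|,r\}$ for every $y$. Therefore
$$U^\lambda\geq\theta_1m(r)\qquad\text{on }\partial B_{\delta r}(x).$$
The mean of $U^\lambda$ on this sphere is $m(\delta r)$, which is at most $\delta^{-N}m(r)$ by \eqref{der}. The mean of $U^\beta+|h|$ is $o(m(r))$. By Chebyshev's inequality, for a.e. small $r$ we have both
$$u\geq\theta m(r)\qquad\text{and}\qquad U^\lambda\leq4\delta^{-N}m(r)$$
on at least half of the sphere. So the mean of $V$ on $\partial B_{\delta r}(x)$ is at least $\frac18\delta^Ng(\theta m(r))/m(r)$. Integrating in polar coordinates, we find $c,r_0>0$ such that
$$c\int_0^{r_0}\frac{g(\theta m(r))}{m(r)}\,r\,dr\leq U^V(x)<\infty.$$
As $\theta<1$ is arbitrary, $\Theta_\lambda(x)\geq1$.\qeda

\subsection{Newtonian potentials}

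The Maria-Frostman maximum principle \cite[Theorem 1.10]{La} states that if $N\geq3$, $\lambda\geq0$ has compact support and $U^\lambda\leq t$ on $\supp\lambda$, then $U^\lambda\leq t$ in $\R^N$. We need a version in which only spherical means are controlled.

\begin{lemma}\label{frost}
Let $N\geq3$ and $q>1$. There is $L=L(N,q)\geq1$ with the following property. If $\lambda\geq0$ is a finite measure with compact support, $x\in\R^N$, $t>0$ and
$$U^\lambda\big(y,|x-y|/L\big)\leq t\qquad\text{for all }y\in\supp\lambda,$$
then $U^\lambda(x)\leq qt$.
\end{lemma}

\Proof The conclusion is clear if $x\in\supp\lambda$. Suppose it fails for $L=n$ and a measure $\lambda_n$, for every $n$. After a translation, a dilation and multiplication by a constant, we may assume that $x=0$, $t=1$, and that a point $y_n$ of $\supp\lambda_n$ nearest to $0$ has $|y_n|=1$. On $\supp\lambda_n$ we have $\max\{|y-y_n|,1/n\}\leq2|y|$, so
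$$q<U^{\lambda_n}(0)\leq2^{N-2}U^{\lambda_n}(y_n,1/n)\leq2^{N-2}.$$
Thus the measures $E(|y|)\lambda_n$ are bounded on the compact space $Z=\{|y|\geq1\}\cup\{\infty\}$. Along a subsequence $y_n$ converges and these measures converge weakly to $E(|y|)\lambda+c\,\delta_\infty$, where $\lambda\geq0$ is a Radon measure in $\R^N$ and $c\geq0$. Comparing total masses,
\begin{equation}\label{mass}
U^\lambda(0)+c\geq q.
\end{equation}

Suppose $z_n\in\supp\lambda_n$ and $z_n\to z\in\R^N$, and fix $r>0$. For large $n$ we have $r>|z_n|/n$, so $U^{\lambda_n}(z_n,r)\leq1$. The functions $y\mapsto E(\max\{|z_n-y|,r\})/E(|y|)$, extended by $1$ at infinity, are continuous and converge uniformly on $Z$. Hence $U^\lambda(z,r)+c\leq1$, and letting $r\to0$ we get $U^\lambda(z)+c\leq1$.

This applies to $z=\lim y_n$, so $c\leq1$. It also applies to every $z\in\supp\lambda$. The Maria-Frostman principle, used for the restrictions of $\lambda$ to large balls, gives $U^\lambda\leq1-c$ everywhere. This contradicts \eqref{mass}.\qeda

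Let $\lambda\geq0$ be a finite measure in $\Omega$. For $y\in\Omega$ and $t>\lambda(\Omega)E(D)=U^\lambda(y,D)$, put
$$r_t(y)=\min\{r\geq0:\ U^\lambda(y,r)\leq t\}\in[0,D).$$
The function $r_t$ is lower semicontinuous, since $\{r_t\leq r\}=\{U^\lambda(\cdot,r)\leq t\}$.

\begin{lemma}\label{weak}
Let $N\geq2$ and $q>1$. There is $t_1>\lambda(\Omega)E(D)$ such that, for all compact $F\subset\Omega$ and all $t\geq t_1$,
$$\big|\{x\in\Omega:\ U^{\lambda_F}(x)>qt\}\big|\leq\frac{C(N,q)}t\int_Fr_t(y)^2\,d\lambda(y).$$
\end{lemma}

\Proof By Chebyshev's inequality it suffices to write $U^{\lambda_F}=U_1+U_2$ in $\Omega$, with
$$U_1\geq0,\qquad\int_\Omega U_1\,dx\leq C\int_Fr_t^2\,d\lambda,\qquad U_2\leq\tfrac{1+q}2\,t.$$

If $N\geq3$, let $L=L(N,\frac{1+q}2)$, and consider the compact set $S(x)=\{y\in F:Lr_t(y)\leq|x-y|\}$. For $y\in S(x)$ we have $U^{\lambda_{S(x)}}(y,|x-y|/L)\leq U^\lambda(y,r_t(y))\leq t$. By Lemma \ref{frost}, $U_2(x):=U^{\lambda_{S(x)}}(x)\leq\frac{1+q}2t$. The remainder satisfies
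$$\int_\Omega U_1\,dx\leq\int_F\int_{|x-y|<Lr_t(y)}E(|x-y|)\,dx\,d\lambda(y)=\frac{L^2}{2(N-2)}\int_Fr_t^2\,d\lambda.$$

If $N=2$, fix $x$, put $\ell(y)=\max\{|x-y|,r_t(y)\}$ and $U_2(x)=\int_FE(\ell(y))\,d\lambda(y)$. Let $y_0$ minimize $\ell$ on $F$. Then $\max\{|y-y_0|,r_t(y_0)\}\leq2\ell(y)$ on $F$, so
$$U_2(x)\leq U^\lambda(y_0,r_t(y_0))+\tfrac{\ln2}{2\pi}\lambda(\Omega)\leq t+\lambda(\Omega)\leq\tfrac{1+q}2\,t$$
for large $t$. The remainder is $U_1(x)=\frac1{2\pi}\int_F\ln_+\frac{r_t(y)}{|x-y|}\,d\lambda(y)$, whose integral is at most $\frac14\int_Fr_t^2\,d\lambda$.\qeda

\begin{proposition}\label{suff}
Let $\sigma\in\Mm$ be a nonnegative measure in $\Omega^*$ satisfying {\rm(W)}. For every $\theta\in(0,1)$ and $\epsilon>0$ there is a compact set $F\subset\Omega^*$ such that $\|\sigma-\sigma_F\|<\epsilon$ and $g(\theta U^{\sigma_F})\in L^1(\Omega)$.
\end{proposition}

\Proof We may assume $\sigma\neq0$. Choose $q>1$ with $\theta_1:=q^2\theta<1$. Choose a compact set $F_0\subset\Omega^*$ such that $\lambda:=\sigma_{F_0}\neq0$ and $\|\sigma-\lambda\|<\epsilon/2$. By Lemma \ref{diff}, $\lambda$ satisfies (W), so
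$$W(y):=\int_0^D\frac{g(\theta_1U^\lambda(y,r))}{U^\lambda(y,r)}\,r\,dr<\infty\qquad\text{for $\lambda$-a.e. }y.$$
Take a compact set $F\subset F_0$ on which $W$ is bounded and such that $\|\lambda-\lambda_F\|<\epsilon/2$. Note that $\lambda_F=\sigma_F$.

For $y\in F$ the function $m=U^\lambda(y,\cdot)$ is nonincreasing and locally Lipschitz on $(0,D]$. Moreover $r_{m(r)}(y)\leq r$, and $r_t(y)=0$ if $t\geq m(0)$. The substitution $t=m(r)$ and \eqref{der} give
$$\int_{t_1}^\infty g(\theta_1t)\,r_t(y)^2\,\frac{dt}{t^2}\leq\int_0^Dg(\theta_1m(r))\,r^2\,\frac{|m'(r)|}{m(r)^2}\,dr\leq NW(y).$$
Write $U=U^{\lambda_F}$. By monotonicity of $g$, Fubini's theorem and Lemma \ref{weak},
\begin{align*}
\ln q\int_{\Omega\cap\{U>q^2t_1\}}g(\theta U)\,dx
&\leq\int_{\Omega\cap\{U>q^2t_1\}}\int_{U/q^2}^{U/q}g(\theta_1t)\,\frac{dt}t\,dx\\
&\leq\int_{t_1}^\infty g(\theta_1t)\,\big|\Omega\cap\{U>qt\}\big|\,\frac{dt}t\leq C\int_FW\,d\lambda<\infty.
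\end{align*}
On the rest of $\Omega$ the function $g(\theta U)$ is bounded.\qeda

\subsection{Dirac masses}

\begin{lemma}\label{dirac}
If $\sigma+k\delta_0$ is good, then $-\kappa^-\leq k\leq\kappa^+$.
\end{lemma}

\Proof By symmetry we may assume $k>0$. Let $0<k'<k$. By \eqref{mean}, the solution $u=\GG[\sigma-g(u)+k\delta_0]$ is at least $k'\Phi/c_\mu$ on half of $\partial B_r$, for a.e. small $r$. Since $g(u)$ is $\gamma$-integrable near $0$, so is $g(k'\Phi/c_\mu)$. Hence $k'\leq\kappa^+$.\qeda

The next lemma adds a Dirac mass at the origin to a measure in $\Omega^*$. When $\mu<0$ the functions $g(\pm C\Gamma)$ need not be integrable, so dominated convergence alone does not suffice near $0$.

\begin{lemma}\label{glue}
Let $\nu=\sigma+k\delta_0$, where $\sigma$ has compact support in $\Omega^*$. Suppose that, for some $q>1$,
$$g^\pm(qU^{\sigma_\pm})\in L^1(\Omega)\qquad\text{and}\qquad g(qk\Phi/c_\mu)\in L^1(\Omega,d\gamma).$$
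Then $\nu$ is good.
\end{lemma}

\Proof We may assume $k\geq0$. Fix $q_1\in(1,q)$ and a compact neighbourhood $A\subset\Omega^*$ of $\supp\sigma$. Then $G\sigma_\pm\leq q_1\chi_AU^{\sigma_\pm}+C\Gamma$. On $A$ this follows from (G1), and outside $A$ from the maximum principle applied to $G_\epsilon\sigma_\pm$.

Let $g_n=\max\{-n,\min\{g,n\}\}$, and let $u_n$ solve \eqref{P} with $g_n$ in place of $g$. By Lemma \ref{kato}, $\|g_n(u_n)\|\leq\|\nu\|$ and
\begin{equation}\label{sandwich}
-q_1\chi_AU^{\sigma_-}-C\Gamma\leq u_n\leq q_1\chi_AU^{\sigma_+}+C\Gamma+k\Phi/c_\mu.
\end{equation}
By Lemma \ref{lin}, a subsequence converges a.e., hence in $Y$, to a function $u$. By Fatou's lemma $g(u)\in L^1(\Omega,\rho\,d\gamma)$.

Put $f_n=g_n(u_n)-g(u)$, so that $f_n\to0$ a.e. For $s,b\geq0$ we have $q_1s+b\leq\max\{qs,\frac{qb}{q-q_1}\}$. Hence \eqref{sandwich} and dominated convergence give $f_n\to0$ in $L^1(\Omega\setminus B_r)$ for every $r>0$. The sequence $\{f_n\}$ is bounded in $L^1(\Omega,d\gamma)$, so along a subsequence $\int f_n\,d\gamma$ tends to some $a\in\R$. Then $\int f_n\xi\,d\gamma\to a\xi(0)$ for all $\xi\in\Xm$. It follows that $u$ is a weak solution with datum $\sigma+(k-a)\delta_0$.

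Near the origin $-C\Gamma\leq u\leq C\Gamma+k\Phi/c_\mu$, so \eqref{mean} gives $0\leq k-a\leq k$. Thus $a\geq0$, and $a=0$ if $k=0$. If $k>0$, then \eqref{sandwich} gives $(f_n)_+\leq g(qk\Phi/c_\mu)+|g(u)|$ in a fixed ball around $0$. Hence $(f_n)_+\to0$ in $L^1(\Omega,d\gamma)$ and $a\leq0$. In both cases $a=0$.\qeda

\subsection{Proof of Theorem A}

Uniqueness is part of Lemma \ref{kato}. The necessity of \eqref{crit} follows from Proposition \ref{nec}, applied with both signs, and Lemma \ref{dirac}.

Conversely, assume \eqref{crit}, and let $\theta\in(0,1)$ and $\epsilon>0$. Proposition \ref{suff}, applied to $(\sigma_\pm,g^\pm)$, gives compact sets $F_\pm\subset\Omega^*$. By the definition of $\kappa^\pm$ we have $g(\theta k\Phi/c_\mu)\in L^1(\Omega,d\gamma)$. Therefore
$$\nu'=\theta^2\big(\chi_{F_+}\sigma_+-\chi_{F_-}\sigma_-+k\delta_0\big)$$
satisfies the hypotheses of Lemma \ref{glue} with $q=1/\theta$, and is good. Since $\|\nu-\nu'\|\leq(1-\theta^2)\|\nu\|+2\epsilon$ and the set of good measures is closed, $\nu$ is good.\qeda

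\section{Reduced measures and applications}

\subsection{Proof of Theorem B}

Theorem A and Lemma \ref{diff} have the following consequences.
\begin{itemize}
\item[(1)] If $\nu'$ is good and $f\in L^1(\Omega,\rho\,d\gamma)$, then $\nu'+f$ is good.
\item[(2)] If $\nu'$ is good and $\nu''_\pm\leq\nu'_\pm$, then $\nu''$ is good.
\item[(3)] A measure $\nu''$ with $\nu''_\pm\leq\nu_\pm$ is good if and only if $\nu''_\pm\leq(\nu^*)_\pm$. In particular $\nu^*$ is good.
\end{itemize}
Let $\nu'$ be good. By (2) and (3), $\nu'_\pm\wedge\nu_\pm\leq(\nu^*)_\pm$. Since $\nu_+$ and $\nu_-$ are mutually singular,
\begin{equation}\label{proj}
|\nu-\nu'|\geq(\nu_+-\nu'_+\wedge\nu_+)+(\nu_--\nu'_-\wedge\nu_-)\geq|\nu-\nu^*|
\end{equation}
(compare \cite[Corollary 6]{BMP}). If $\nu\geq0$ or $g$ is bounded below, then $\nu^*\leq\nu$, and \eqref{proj} gives $\nu'\leq\nu^*$ for every good $\nu'\leq\nu$.

Now let $u_n$ be the solution for $(g_n,\nu)$ and $u^*$ the solution for $(g,\nu^*)$. Then $u^*$ is also the solution for $g_n$ with datum $\nu^*+g_n(u^*)-g(u^*)$, and $\|g_n(u^*)-g(u^*)\|\to0$. By \eqref{contr},
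\begin{equation}\label{B1}
\|u_n-u^*\|_Y+\|g_n(u_n)-g(u^*)\|\leq\|\nu-\nu^*\|+o(1).
\end{equation}
By Lemma \ref{lin} and \eqref{bounds}, every subsequence of $\{u_n\}$ has a further subsequence converging a.e. and in $Y$ to some $u$. By Fatou's lemma $g(u)\in L^1(\Omega,\rho\,d\gamma)$. We must show that $u=u^*$.

The measures $\eta\,g_n(u_n)\,d\gamma$ are bounded, and they are tight in $\Omega$ by \eqref{tight}. Passing again to a subsequence, we find $\lambda\in\Mm$ such that $\langle g_n(u_n),\xi\rangle\to\langle\lambda,\xi\rangle$ whenever $\xi/\eta$ is bounded and continuous in $\Omega$. This includes all $\xi\in\Xm$, so $u=\GG[\nu-\lambda]$. Thus $\nu-\lambda+g(u)$ is good, and by (1) so is $\nu'=\nu-\lambda+g(u^*)$. From \eqref{B1}, the lower semicontinuity of the norm and \eqref{proj},
$$\|u-u^*\|_Y+\|\nu-\nu'\|\leq\|\nu-\nu^*\|\leq\|\nu-\nu'\|.$$
Hence $u=u^*$.\qeda

\subsection{The subcritical case}

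\noindent{\it Proof of Corollary C.} Let $p=\min\{p^*_\mu,\frac N{N-2}\}$ and assume \eqref{sub}. The integrals \eqref{kappa} converge; for $\mu=\mu_0$ this is because $p<p^*_{\mu_0}=\frac{N+2}{N-2}$. So $\kappa^\pm=\infty$. If $\sigma$ has compact support in $\Omega^*$, the classical weak type estimate gives $|\Omega\cap\{U^{\sigma_\pm}>t\}|\leq Ct^{-p}$ for $t\geq1$. By \eqref{sub}, $g^\pm(2U^{\sigma_\pm})\in L^1(\Omega)$, and $\sigma+k\delta_0$ is good by Lemma \ref{glue}. These measures are dense in $\Mm$, so every measure is good.

Conversely, assume that every measure is good. Theorem A applied to $\pm\delta_0$ gives $\kappa^\pm>0$, hence \eqref{sub} with exponent $p^*_\mu$. If $N\geq3$ and $a\in\Omega^*$, then $M_{\delta_a}(a,r)/E(r)\to1$. Theorem A applied to $\pm\delta_a$ gives $\int_0^1g^\pm(cr^{2-N})r^{N-1}dr<\infty$ for some $c>0$, which is \eqref{sub} with exponent $\frac N{N-2}$.\qeda

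\subsection{The exponential case}

\noindent{\it Proof of Corollary D.} Since $g^-$ is bounded, $\Theta^-_{\sigma_-}=\kappa^-=\infty$. The assertion on $\kappa^+$ follows from \eqref{kappa}. Fix $x\in\Omega^*$ and $\theta>0$, and write $M(r)=M_{\sigma_+}(x,r)\geq1$.

If $(\theta\Lambda(x))^\alpha<2$, there is $\epsilon>0$ such that $g(\theta M(r))/M(r)\leq r^{\epsilon-2}$ for small $r$. The integral in \eqref{Theta} then converges.

If $(\theta\Lambda(x))^\alpha>2$, there are $\epsilon>0$ and $r_j\to0$ such that $(1-\epsilon)(\theta M(r_j))^\alpha\geq2|\ln r_j|$. For large $j$ and $r<r_j$,
$$\frac{g(\theta M(r))}{M(r)}\geq\exp\big((1-\epsilon)(\theta M(r))^\alpha\big)\geq r_j^{-2}.$$
So the integral over $(0,r_j)$ is at least $\frac12$ for all large $j$, and the integral in \eqref{Theta} diverges.

Hence $\Theta^+_{\sigma_+}=2^{1/\alpha}/\Lambda$, and Theorem B gives the formula for $\nu^*$. When $\alpha=1$ the left-hand side of \eqref{4pi} equals $2\pi\Lambda(x)$, because $|S^{N-1}|=2\pi\omega_{N-2}$. Also $\kappa^+=4\pi$ if $(N,\mu)=(2,0)$. The last assertion now follows from Theorem A.\qeda

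\begin{thebibliography}{99}
\bibitem{AM} A. Ancona, M. Marcus, Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations, arXiv:1309.2810.
\bibitem{BP} P. Baras, M. Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, Ann. Inst. Fourier 34 (1984), 185--206.
\bibitem{BLOP} D. Bartolucci, F. Leoni, L. Orsina, A. C. Ponce, Semilinear equations with exponential nonlinearity and measure data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 799--815.
\bibitem{BB} Ph. B\'enilan, H. Brezis, Nonlinear problems related to the Thomas-Fermi equation, J. Evol. Equ. 3 (2003), 673--770.
\bibitem{BMP} H. Brezis, M. Marcus, A. C. Ponce, Nonlinear elliptic equations with measures revisited, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 55--110; numbering as in arXiv:1312.6495.
\bibitem{CGN} H. Chen, K. T. Gkikas, P.-T. Nguyen, Semilinear elliptic equations involving fractional Hardy operators, arXiv:2302.02099.
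\bibitem{CQZ} H. Chen, A. Quaas, F. Zhou, On nonhomogeneous elliptic equations with the Hardy-Leray potentials, arXiv:1705.08047.
\bibitem{CV} H. Chen, L. V\'eron, Weak solutions of semilinear elliptic equations with Leray-Hardy potential and measure data, arXiv:1902.04806.
\bibitem{GN} K. T. Gkikas, P.-T. Nguyen, Semilinear elliptic Schr\"odinger equations with singular potentials and absorption terms, arXiv:2203.01266.
\bibitem{GV} B. Guerch, L. V\'eron, Local properties of stationary solutions of some nonlinear singular Schr\"odinger equations, Rev. Mat. Iberoamericana 7 (1991), 65--114.
\bibitem{HW} L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983), 161--187.
\bibitem{He} R.-M. Herv\'e, Recherches axiomatiques sur la th\'eorie des fonctions surharmoniques et du potentiel, Ann. Inst. Fourier 12 (1962), 415--571.
\bibitem{K1} T. Klimsiak, Reduced measures for semilinear elliptic equations involving Dirichlet operators, arXiv:1612.07280.
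\bibitem{K2} T. Klimsiak, Nonlinear elliptic equations with integro-differential divergence form operators and measure data under sign condition on the nonlinearity, arXiv:2111.04393.
\bibitem{La} N. S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.
\bibitem{Pi} R. G. Pinsky, Positive Harmonic Functions and Diffusion, Cambridge Univ. Press, 1995.
\bibitem{Po} A. C. Ponce, How to construct good measures, in: Elliptic and Parabolic Problems, Birkh\"auser, 2005, 375--388.
\bibitem{Va} J. L. V\'azquez, On a semilinear equation in $\R^2$ involving bounded measures, Proc. Roy. Soc. Edinburgh Sect. A 95 (1983), 181--202.
\bibitem{Ve} L. V\'eron, On the equation $-\Delta u+e^u-1=0$ with measures as boundary data, arXiv:1103.0975.
\end{thebibliography}

\end{document}
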